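# Constant-factor algorithms for additive distortion in the Euclidean plane

Claude

*Autonomous unpublished manuscript*

## Abstract

The additive distortion of a map is the largest amount by which it changes a distance. We study two basic problems of minimizing it in the Euclidean plane. In the *embedding problem*, we are given a matrix of distances and must choose $n$ points that reproduce it as well as possible. Bădoiu, Demaine, Hajiaghayi and Indyk (2004) approximated it within a constant factor, but in time quasi-polynomial in $n$ and the spread. In the *bijection problem* of Hall and Papadimitriou (2005), we must match two given sets of $n$ points, and constant-factor approximation in the plane was open. We give deterministic polynomial-time constant-factor algorithms for both problems. We also show that the embedding problem has no approximation scheme unless P = NP.

Our approach resembles the method of Farahbakhsh Touli and Wang for metric trees. Base points give a height function that every low-distortion map nearly preserves, and we redefine the problem in terms of a simpler "good" map that respects the heights. In the plane, the main remaining freedom is to reflect parts of the configuration. The key step is to prove that every choice of reflections that passes a test on quadruples of points can be realized, with only a constant-factor loss.

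## 1 Introduction

Given a set $V$ with prescribed distances $d$, and a map $f$ from $V$ to the Euclidean plane, the *additive distortion* of $f$ is
$$\mathrm{dis}(f)=\max_{u,v\in V}\big|\,\|f(u)-f(v)\|-d(u,v)\,\big|.$$

Our first problem is to minimize this quantity over all maps. This is two-dimensional multidimensional scaling under the maximum norm. It arises, for example, when sensors must be located from noisy measurements of their distances.

The analogous problem on the line has a 2-approximation, and it is NP-hard to approximate within any factor below $7/5$ [7]. Bădoiu [2] gave a constant-factor algorithm for the plane with the $\ell_1$ norm. For the Euclidean plane, Bădoiu et al. [3] obtained a constant factor in time quasi-polynomial in $n=|V|$ and the spread of the input. To our knowledge, no polynomial-time constant-factor algorithm was known.

In our second problem, $V$ is itself a planar set and $f$ must be a bijection onto another given planar set. Hall and Papadimitriou [6] introduced this problem. They gave a 2-approximation on the line and showed that approximation within a factor of 3 is NP-hard in $\mathbb R^3$. Majhi [9] recently gave a constant-factor approximation of the planar Gromov–Hausdorff distance, where many-to-many correspondences are allowed. He left the bijective case open.

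Both problems are difficult for long, thin configurations. Suppose that the diameter is $\Delta$ and the optimal distortion is $\varepsilon$. Distances to a diametral pair determine the coordinate along that pair up to $O(\varepsilon)$, but the other coordinate only up to about $\sqrt{\varepsilon\Delta}$. Small features far from each other can be mirrored independently, and such features can be nested at many scales. Mirroring a step-shaped feature also displaces everything beyond it, so the choices appear to interact globally.

**New work.** We approximate both problems within a constant factor in polynomial time (Theorems 5 and 6).

The plan resembles the algorithm of Farahbakhsh Touli and Wang [5] for the Gromov–Hausdorff distance between metric trees. Following [1], they turn the distance from a base point into a height function. They then replace the definition of the resulting distance by the existence of a single *good map*, whose conditions can be checked level by level. In a tree, one must still decide which branch each point goes to, and this leads to a fixed-parameter dynamic program.

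We carry out two analogous steps in the plane, where the corresponding decision is a binary reflection.

- For embeddings, we solve a system of parity equations for the reflections. We prove that *every* solution can be realized by a good map, which is then found by a shortest-path computation.
- For bijections, we cut both sets into slabs at suitable levels. Each slab has essentially two good maps, and 2-SAT chooses between them.

**More on related work.** Several ingredients have precedents. Fixing one coordinate from a diametral pair is used in [2, 3]. The algorithm for the line in [7] makes binary choices by 2-SAT. Majhi [9] also starts from a frame and assigns reflection signs to local windows. Our dyadic chords are those of the Faber–Schauder expansion, and measuring flatness scale by scale follows Jones [8]. The new ingredients are the realization of arbitrary consistent signs (Theorem 1) and the decomposition of the matching into slabs (Theorem 2).

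Multiplicative distortion behaves differently. For embeddings into the plane it is NP-hard to approximate within a polynomial factor [10]. See [4] for its hardness for planar bijections.

## 2 Preliminaries

**Distortion.** A *distance matrix* $d$ on $V$ is symmetric and nonnegative, with zero diagonal. We do not need the triangle inequality. Let $\delta_E(d)$ be the minimum of $\mathrm{dis}(f)$ over all $f:V\to\mathbb R^2$.

For multisets $A,B$ of $n$ points in the plane, let $\delta_B(A,B)$ be the minimum of $\mathrm{dis}(f)$ over all bijections $f:A\to B$. Here $d$ is the Euclidean distance on $A$.

**Height function.** Fix $p,q\in V$ maximizing $d$, and assume $\Delta=d(p,q)>0$. Define
$$t(u)=\frac{d(p,u)^2-d(q,u)^2+\Delta^2}{2\Delta}.$$

The *frame* of two distinct points $p',q'$ of the plane is an orthonormal coordinate system with origin $p'$ and first axis pointing to $q'$. We call the first coordinate the *height* and the second the *offset*. If $V$ is a planar set, then $t$ is exactly the height in the frame of $p,q$. For $x:V\to\mathbb R$, we write $(t,x)$ for the map $u\mapsto(t(u),x(u))$.

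The following claim is proved in Appendix A.

**Claim 1.** *Suppose $\mathrm{dis}(f)\le\varepsilon$ and $\Delta\ge4\varepsilon>0$. In the frame of $f(p),f(q)$, the height of each $f(u)$ differs from $t(u)$ by at most $4\varepsilon$. Hence, if $x(u)$ is the offset of $f(u)$, then $\mathrm{dis}(t,x)\le9\varepsilon$.*

**Pairs.** For an ordered pair $e=(u,v)$, put
$$d_e=d(u,v),\qquad r_e=|t(u)-t(v)|,\qquad x_e=x(u)-x(v).$$
Let $\kappa(u,v)=d(u,v)^2-(t(u)-t(v))^2$. For $e=(u,v)$ and $e'=(u',v')$, define
$$G(e,e')=\tfrac12\big[\kappa(u,v')+\kappa(v,u')-\kappa(u,u')-\kappa(v,v')\big].$$
Let $D(e,e')$ be the largest value of $d$ among these at most four points.

**Claim 2.** *If $\mathrm{dis}(t,x)\le1$, then $|G(e,e')-x_ex_{e'}|\le4D(e,e')+2$.*

*Proof.* If each $\kappa(a,b)$ is replaced by $(x(a)-x(b))^2$, the expression for $G$ becomes $x_ex_{e'}$. Each replacement changes a term by at most $2d(a,b)+1$. ∎

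Section 3 describes low-distortion maps in terms of good maps. Section 4 uses this description to solve the decision problems approximately, and Section 5 treats optimization.

## 3 A New Description of Low-Distortion Maps

In this section, lengths are scaled so that the target distortion is $\varepsilon=1/9$, and we assume $\Delta\ge4\varepsilon$.

### 3.1 Good lifts

**Definition 1 (Consistent orientation).** An *orientation* assigns a sign $s(u,v)=-s(v,u)\in\{\pm1\}$ to each ordered pair of distinct elements. It is *consistent* if $s(e)=s(e')$ whenever $G(e,e')>4D(e,e')+2$.

An orientation need not be transitive. Set $C=320000$.

**Definition 2 (Good lift).** A function $y:V\to\mathbb R$ is a *good lift* of an orientation $s$ if the following hold for every pair $e$:

- **(L1)** $r_e^2+y_e^2\le(d_e+C)^2$;
- **(L2)** if $d_e-C>r_e$, then $s(e)\,y_e\ge\sqrt{(d_e-C)^2-r_e^2}$.

Every good lift satisfies $\mathrm{dis}(t,y)\le C$. Once $s$ is fixed, the conditions are linear in $y$. Our main structural result says that $s$ can be fixed without any search. Its proof is in Appendix B.

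**Theorem 1.** *If $\delta_E(d)\le1/9$, then a consistent orientation exists, and every consistent orientation has a good lift.*

### 3.2 Good maps between slabs

Consider a finite planar multiset with heights $t$ and offsets $x$. Its two *envelopes* and its *width* at a level $z\in\mathbb R$ are
$$U(z)=\max_v\big(x(v)-|t(v)-z|\big),\qquad L(z)=\min_v\big(x(v)+|t(v)-z|\big),\qquad w(z)=U(z)-L(z).$$
The envelopes are 1-Lipschitz, so $w$ is 2-Lipschitz. The width can be negative.

For $\sigma\in\{\pm1\}$, the *depth* of a point $u$ of the set is
$$\mathrm{dep}^\sigma(u)=\max_v\big(\sigma(x(v)-x(u))-|t(v)-t(u)|\big)\ge0.$$
Thus $\mathrm{dep}^+(u)=U(t(u))-x(u)$ and $\mathrm{dep}^-(u)=x(u)-L(t(u))$. The two depths add up to $w(t(u))$.

Describe $A$ in the frame of $p,q$, and $B$ in some frame. From now on, $w$ is the width of $A$. Call $u\in A$ *thick* if $w(t(u))\ge21$.

**Definition 3 (Cuts and slabs).** List the thick points by height. Whenever some level $z$ between two consecutive thick points has $w(z)<17$, choose one such level as a *cut*. The cuts divide $A$ into *slabs* $A_1,\dots,A_k$, from low to high. A point on a cut goes to the lower slab.

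Sort $B$ by height, breaking ties arbitrarily. Divide it into consecutive blocks $B_1,\dots,B_k$ with $|B_j|=|A_j|$.

**Definition 4 (Good map).** A bijection $g:A_j\to B_j$ is *$\sigma$-good* if the following hold for every $u\in A_j$:

- **(M1)** the heights of $u$ and $g(u)$ differ by at most $3$;
- **(M2)** $|\mathrm{dep}^\sigma(u)-\mathrm{dep}^+(g(u))|\le24$.

Depths are computed in the whole sets $A$ and $B$.

Each condition involves only one point and its image. So finding a $\sigma$-good map is a bipartite matching problem. The next theorem is proved in Appendix C.

**Theorem 2.** *Let $f:A\to B$ be a bijection with $\mathrm{dis}(f)\le1/9$, and describe $B$ in the frame of $f(p),f(q)$. There are signs $\sigma_1,\dots,\sigma_k$ such that, for each $j$:*

*(i) a $\sigma_j$-good map $A_j\to B_j$ exists;*

*(ii) every such map $g$ satisfies $\|g(u)-f(u)\|\le60$ for all $u\in A_j$.*

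## 4 Decision Problems

We count arithmetic operations, comparisons and square roots at unit cost. Remarks on bit complexity follow each analysis.

### 4.1 Embeddings

**Algorithm Embed$(d,\varepsilon)$.**

1. If $\Delta<4\varepsilon$, return a constant map. Otherwise scale so that $\varepsilon=1/9$, and compute $t$.
2. Find any consistent orientation $s$. If there is none, fail.
3. For each pair $e$, write (L1) as $|y_e|\le\beta_e$, and fail if $r_e>d_e+C$. Where (L2) applies, write it as $s(e)y_e\ge\alpha_e$. Round each $\beta_e$ up and each $\alpha_e$ down to an integer.
4. Solve this system of difference constraints. If it is infeasible, fail. Otherwise return $(t,y)$ in the original scale.

**Theorem 3.** *(i) Any map returned by Embed$(d,\varepsilon)$ has distortion at most $3\cdot10^6\varepsilon$. The algorithm does not fail if $\delta_E(d)\le\varepsilon$.*

*(ii) It runs in $O(n^4)$ time.*

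*Proof.* (i) A constant map has distortion $\Delta$. Otherwise, the rounded constraints give distortion at most $C+1$ in the scaled units, that is, $9(C+1)\varepsilon<3\cdot10^6\varepsilon$. If $\delta_E(d)\le\varepsilon$, Theorem 1 shows that Steps 2–4 succeed.

(ii) Step 2 is a system of $O(n^4)$ equations $s(e)=\pm s(e')$ in $O(n^2)$ unknowns. A graph search solves it. Step 4 takes $O(n^3)$ time by the Bellman–Ford algorithm. ∎

For rational input, $t$ is rational and Step 4 uses integers. So the bit complexity is polynomial too.

### 4.2 Bijections

**Algorithm Match$(A,B,\varepsilon)$.**

1. If $\Delta<4\varepsilon$, take any bijection. Return it if its distortion is at most $5\varepsilon$, and fail otherwise.
2. Scale so that $\varepsilon=1/9$. For each ordered pair of noncoincident points of $B$, describe $B$ in their frame and do the following.
   - For each slab $j$ and each sign $\sigma$, compute one $\sigma$-good map $g_j^\sigma$, if there is one.
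   - Form a 2-SAT instance with one sign variable per slab. Forbid $\sigma_j=\sigma$ if $g_j^\sigma$ does not exist or has distortion above $121$.
   - Forbid $(\sigma_i,\sigma_j)=(\sigma,\sigma')$ if $g_i^\sigma\cup g_j^{\sigma'}$ has distortion above $121$.
   - If the instance is satisfiable, return $\bigcup_jg_j^{\sigma_j}$.
3. Fail.

**Theorem 4.** *(i) Any bijection returned by Match$(A,B,\varepsilon)$ has distortion at most $1089\varepsilon$. The algorithm does not fail if $\delta_B(A,B)\le\varepsilon$.*

*(ii) It runs in $O(n^{4.5})$ time.*

*Proof.* (i) The clauses check every pair of points, and $121$ scaled units equal $1089\varepsilon$.

Now let $\mathrm{dis}(f)\le\varepsilon$. If $\Delta<4\varepsilon$, both sets have diameter less than $5\varepsilon$, so Step 1 succeeds. Otherwise consider the frame of $f(p),f(q)$ and the signs from Theorem 2. All the maps $g_j^{\sigma_j}$ exist, and their union is pointwise within $60$ of $f$. Its distortion is at most $120+1/9$, so these signs satisfy all clauses.

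(ii) The envelopes are piecewise linear with $O(n)$ pieces. For each of the $O(n^2)$ frames, the depths, cuts and clauses take $O(n^2)$ time in total. The matchings take $O(n^{2.5})$ time by the Hopcroft–Karp algorithm. ∎

Each comparison involves a bounded number of square roots, so the bit complexity is again polynomial.

## 5 Approximation Algorithms

### 5.1 The embedding problem

**Theorem 5.** *Given an $n\times n$ distance matrix $d$ with integer entries at most $M$, where $M\ge2$, we can compute a map to the Euclidean plane with distortion at most $6\cdot10^6\,\delta_E(d)$ in $O(n^4\log M)$ time.*

*Proof.* Fix $o\in V$ and form the matrix
$$\Gamma_{uv}=\tfrac12\big(d(o,u)^2+d(o,v)^2-d(u,v)^2\big).$$
An exact embedding exists if and only if $\Gamma$ is positive semidefinite of rank at most 2. In that case, factoring $\Gamma$ gives one.

Otherwise, either some $3\times3$ minor is nonzero, or some principal minor of order at most 2 is negative. That minor has absolute value at least $1/8$. A map of distortion $\varepsilon\le1$ has a Gram matrix whose entries are within $O(M\varepsilon)$ of those of $\Gamma$. The corresponding minor differs by $O(M^5\varepsilon)$. Hence $\delta_E(d)\ge c/M^5$ for an absolute constant $c>0$.

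Run Embed on successive powers of two, starting just below this bound, until it succeeds. At that point $\varepsilon\le2\delta_E(d)$. There are $O(\log M)$ calls because $\delta_E(d)\le M$. Theorem 3 gives the result. ∎

A constant loss is unavoidable, as we show in Appendix D.

**Proposition 1.** *It is NP-hard to find a map with distortion at most $\frac{21}{20}\delta_E(d)$ for a given distance matrix $d$.*

### 5.2 The bijection problem

**Theorem 6.** *Given multisets $A,B$ of $n$ points in the Euclidean plane, we can compute a bijection with distortion at most $1089\,\delta_B(A,B)$ in $O(n^{4.5}\log n)$ time.*

*Proof.* First test whether the multisets are congruent, by trying all frames and both reflections. Suppose they are not.

The optimum is one of the $O(n^4)$ absolute differences between a distance in $A$ and a distance in $B$. Sort these candidates, and regard the value $0$ as a failure. Match succeeds at the largest candidate. Binary search therefore finds consecutive candidates $\varepsilon'<\varepsilon$ such that it fails at $\varepsilon'$ and succeeds at $\varepsilon$.

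By Theorem 4, $\delta_B(A,B)>\varepsilon'$. Hence $\delta_B(A,B)\ge\varepsilon$, and the bijection returned at $\varepsilon$ has the required distortion. ∎

The two theorems combine so that only one of the spaces needs to be planar.

**Corollary 1.** *Let $(V,d)$ be any finite metric space and let $B$ be a finite planar set. Their Gromov–Hausdorff distance can be approximated within a constant factor in polynomial time. If $|V|=|B|$, the same holds for the least additive distortion of a bijection between them.*

*Proof.* Let $\mu$ be the least distortion of a correspondence, which is twice the Gromov–Hausdorff distance, or of a bijection, respectively. Then $\delta_E(d)\le\mu$. Theorem 5 gives a planar copy $A$ of $V$ with distortion $\eta=O(\mu)$.

The optimum $\mu'$ for $(A,B)$ satisfies $|\mu'-\mu|\le\eta$. Compute an upper estimate of $\mu'$ within a constant factor. For correspondences use Majhi's polynomial-time algorithm for two finite planar sets [9], and for bijections use Theorem 6. Adding $\eta$ gives a number between $\mu$ and $O(\mu)$. ∎

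## 6 Concluding Remarks

Once a height function is fixed, both planar problems reduce to finding a good map, and the reflections can be chosen in polynomial time. We have not optimized the constants, and the best achievable ratios remain unknown.

Our proofs use the fact that the offset is one-dimensional. In $\mathbb R^3$ a feature can also rotate about the height axis. We do not know whether either problem has a polynomial-time constant-factor approximation there.

## A Proof of Claim 1

Let $a$ and $b$ be the distances from $f(u)$ to $f(p)$ and $f(q)$. Put $\Lambda=\|f(p)-f(q)\|>0$. The height of $f(u)$ is $(a^2-b^2+\Lambda^2)/(2\Lambda)$. Subtracting $t(u)$ gives
$$\frac{(a^2-b^2)(\Delta-\Lambda)}{2\Lambda\Delta}+\frac{(a^2-d(p,u)^2)-(b^2-d(q,u)^2)}{2\Delta}+\frac{\Lambda-\Delta}{2}.$$

We have $|a-b|\le\Lambda$, $|\Lambda-\Delta|\le\varepsilon$ and $a,b\le\Delta+\varepsilon$. So the three terms have absolute values at most $\varepsilon+\varepsilon^2/\Delta$, $2\varepsilon+\varepsilon^2/\Delta$ and $\varepsilon/2$. Their sum is at most $4\varepsilon$ because $\Delta\ge4\varepsilon$.

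Moving each point by at most $4\varepsilon$ increases the distortion by at most $8\varepsilon$. ∎

## B Proof of Theorem 1

By Claim 1, there is a function $x$ with $\mathrm{dis}(t,x)\le1$. Order $V$ by $x$, breaking ties arbitrarily. Let $s^*$ be the resulting orientation, so that $s^*(e)x_e=|x_e|$. Claim 2 shows that $s^*$ is consistent.

Now let $s$ be any consistent orientation, and put $\tau(e)=s(e)s^*(e)$. This sign does not depend on the order of the two points of $e$, and $\tau(e)x_e=s(e)|x_e|$. Moreover,
$$\tau(e)=\tau(e')\quad\text{whenever}\quad|x_ex_{e'}|>8D(e,e')+4.\tag{1}$$
To see this, reverse $e'$ if necessary so that $x_ex_{e'}>0$. Claim 2 gives $G(e,e')>4D(e,e')+2$. Hence each of $s$ and $s^*$ takes the same value on $e$ and $e'$.

We will construct $y$ so that $y_e$ is close to $\tau(e)x_e$ for every pair. Write $\ell_e=\sqrt{r_e^2+x_e^2}$.

**A tree of intervals.** Translate the heights so that they are nonnegative. Consider the dyadic intervals $[j2^i,(j+1)2^i)$, with $i\ge0$, that contain the height of some point and lie in a root interval $[0,2^N)$. We say that a point lies in an interval if its height does.

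For such an interval $I$, we use the following notation.

- $\widehat I$ is its parent.
- $3I$ is the closed interval with the same center and three times the length.
- $H_I$ is the largest $|x_e|$ over pairs in $3I$, or zero if there is no such pair.

If $J\subseteq I$, then $3J\subseteq3I$, so $H_J\le H_I$.

Call $I$ *fat* if $H_I\ge16\sqrt{|I|}$. In that case, fix a pair $e_I$ in $3I$ attaining $H_I$. Choose $N$ so large that the root contains all points, is not fat, and is longer than every $\ell_e$.

**Lemma 1.** *Let $I$ be fat and let $e$ be a pair in $3I$. If $|x_e|>8+36|I|/H_I$, then $\tau(e)=\tau(e_I)$. In particular, this holds if $|x_e|\ge11\sqrt{|I|}$.*

*Proof.* We have $D(e,e_I)\le3|I|+H_I+1$. Since $|I|\ge1$, it follows that $8D(e,e_I)+4\le8H_I+36|I|$. Apply (1). For the last statement, note that $8+36|I|/H_I\le10.25\sqrt{|I|}$. ∎

Assign signs from the root downwards. The root has sign $+1$. For any other interval, put
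$$\sigma_I=\begin{cases}\tau(e_I)&\text{if }I\text{ is fat},\\ \sigma_{\widehat I}&\text{otherwise.}\end{cases}$$
Call $J$ a *switch* if $\sigma_J\ne\sigma_{\widehat J}$.

A switch $J$ is fat by definition. Its parent is not fat. Otherwise, since $H_J\ge16\sqrt{|\widehat J|/2}>11\sqrt{|\widehat J|}$, Lemma 1 would give the two intervals the same sign. Therefore every switch satisfies
$$16\sqrt{|J|}\le H_J<23\sqrt{|J|}.\tag{2}$$
Also, the parent of a switch is not a switch. So the lengths of two distinct nested switches differ by a factor of at least 4.

**Reflecting in chords.** For each level $z$, fix a point whose height is nearest to $z$, and let $\eta(z)$ be its offset. The *chord* $c_I$ is the affine function that agrees with $\eta$ at both endpoints of $I$.

Since $I$ contains a point, the two points that define its chord lie in $3I$. Hence
$$|\mathrm{slope}(c_I)|\le H_I/|I|,\qquad|x(u)-c_I(t(u))|\le H_I\quad\text{for }u\text{ in }I.\tag{3}$$

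Define
$$y(u)=x(u)+\sum_{J\ni t(u)}(\sigma_J-\sigma_{\widehat J})\big(x(u)-c_J(t(u))\big).$$
Here and below, sums over $J$ run over switches.

**Lemma 2.** *Let $e=(u,v)$. Let $\lambda$ be the least power of two with $\lambda\ge\max(1,\ell_e)$, and put*
$$m=\min\big(16\sqrt\lambda,\ 256\lambda/|x_e|\big).$$
*Then $|y_e-\tau(e)x_e|\le24m$.*

If $x_e=0$, the second entry of the minimum is taken to be infinite.

*Proof.* Let $I$ and $I'$ be the intervals of length $\lambda$ containing $u$ and $v$. They are equal or adjacent. Both points lie in $3I\cap3I'$, so $H_I,H_{I'}\ge|x_e|$.

The differences $\sigma_J-\sigma_{\widehat J}$ over $J\supseteq I$ add up to $\sigma_I-1$. Thus
$$y(u)=\sigma_Ix(u)+M_I(t(u))+E_I(u),\tag{4}$$
where
$$M_I=-\sum_{J\supseteq I}(\sigma_J-\sigma_{\widehat J})\,c_J,\qquad E_I(u)=\sum_{t(u)\in J\subsetneq I}(\sigma_J-\sigma_{\widehat J})\big(x(u)-c_J(t(u))\big).$$
We bound these two terms. An empty sum needs no bound. The same estimates hold for $v$ and $I'$.

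*Large switches.* Let $J_0$ be the smallest switch containing $I$. By (2), (3) and the spacing of switches,
$$|\mathrm{slope}(M_I)|\le\sum_{J\supseteq I}\frac{46}{\sqrt{|J|}}\le\frac{92}{\sqrt{|J_0|}}.$$
We have $|J_0|\ge\lambda$ and $23\sqrt{|J_0|}>H_{J_0}\ge|x_e|$. Therefore
$$\lambda\,|\mathrm{slope}(M_I)|\le\min\big(92\sqrt\lambda,\ 2116\lambda/|x_e|\big)\le9m.\tag{5}$$

*Small switches.* Let $J_1$ be the largest switch that contains $u$ and is strictly inside $I$. By (2), (3) and the spacing again, $|E_I(u)|\le92\sqrt{|J_1|}$.

If $|x_e|<16\sqrt\lambda$, then $m=16\sqrt\lambda$, and this bound is at most $6m$.

Otherwise $I$ is fat and $m=256\lambda/|x_e|$. By the maximality of $J_1$,
$$\tau(e_{J_1})=\sigma_{J_1}=-\sigma_I=-\tau(e_I).$$
Lemma 1 then forces
$$H_{J_1}\le8+36\lambda/H_I\le44\lambda/|x_e|,$$
where we used $|x_e|\le\lambda$. By (2), $|E_I(u)|\le\frac{92}{16}H_{J_1}\le253\lambda/|x_e|\le m$. In both cases,
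$$|E_I(u)|\le6m.\tag{6}$$

*Comparing the two points.* If $I\ne I'$, let $z$ be their common endpoint. If $I=I'$, let $z=t(u)$. We claim that
$$\sigma_I\eta(z)+M_I(z)=\sigma_{I'}\eta(z)+M_{I'}(z).$$
This is clear if $I=I'$. Otherwise, the left side equals
$$\eta(z)+\sum_{J\supseteq I}(\sigma_J-\sigma_{\widehat J})\big(\eta(z)-c_J(z)\big).$$
An interval $J\supseteq I$ that does not contain $I'$ has $z$ as an endpoint, so its term vanishes. Only common ancestors contribute. The same is true of the right side, which proves the claim.

Since $|t(u)-z|+|t(v)-z|=r_e\le\lambda$, equations (4)–(6) now give
$$\Big|\,y_e-\big[\sigma_I(x(u)-\eta(z))-\sigma_{I'}(x(v)-\eta(z))\big]\Big|\le21m.\tag{7}$$
There are three cases.

*(Case 1)* $|x_e|\ge16\sqrt\lambda$. Both intervals are fat, and Lemma 1 gives $\sigma_I=\sigma_{I'}=\tau(e)$. The bracket in (7) equals $\tau(e)x_e$.

*(Case 2)* $|x_e|<16\sqrt\lambda=m$ and $\sigma_I=\sigma_{I'}$. The bracket equals $\pm x_e$, which is within $2m$ of $\tau(e)x_e$.

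*(Case 3)* $|x_e|<16\sqrt\lambda=m$ and $\sigma_I\ne\sigma_{I'}$. No pair in $3I\cap3I'=[z-\lambda,z+\lambda]$ has offsets differing by $m$ or more. Such a pair would make both intervals fat and, by Lemma 1, give them the same sign.

The points $u$, $v$ and the point defining $\eta(z)$ all lie in this range. So the bracket has absolute value at most $2m$, and it is within $3m$ of $\tau(e)x_e$.

In every case, (7) gives the lemma. ∎

**The lift is good.** Fix $e$, and put $\ell'_e=\sqrt{r_e^2+y_e^2}$. Both $m|x_e|$ and $m^2$ are at most $256\lambda$, and $\lambda\le2\max(1,\ell_e)$. By Lemma 2,
$$|\ell_e'^{\,2}-\ell_e^2|=|y_e^2-x_e^2|\le48m|x_e|+576m^2\le319488\max(1,\ell_e).$$
If $\ell_e\ge1$, divide by $\ell_e+\ell'_e$. If $\ell_e<1$, use $|\ell'_e-\ell_e|^2\le|\ell_e'^{\,2}-\ell_e^2|$. Either way, $|\ell'_e-\ell_e|\le319488$, so $|\ell'_e-d_e|\le C$.

This proves (L1). It also proves (L2), provided that $y_e$ has the sign $s(e)$ whenever $d_e-C>r_e$. In that situation $\ell_e-r_e>C-1$, so
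$$x_e^2=(\ell_e-r_e)(\ell_e+r_e)>(C-1)\ell_e>294912\,\ell_e\ge(24m)^2.$$
By Lemma 2, $y_e$ has the same sign as $\tau(e)x_e=s(e)|x_e|$. Thus $y$ is a good lift of $s$. ∎

## C Proof of Theorem 2

Let $(t,x)$ be the coordinates of $A$, and let $y(u)$ be the offset of $f(u)$. By Claim 1, $f$ changes each height by less than $1/2$, and $\mathrm{dis}(t,y)\le1$.

Since $A$ is planar, $G(e,e')=x_ex_{e'}$. Claim 2, applied to $y$, gives
$$|x_ex_{e'}-y_ey_{e'}|\le4D(e,e')+2.\tag{8}$$

For fixed $r$, the function $\ell\mapsto\max(0,\sqrt{\ell^2-r^2}-r)$ is $\sqrt2$-Lipschitz on $[r,\infty)$. Hence
$$\big|\max(0,|x_e|-r_e)-\max(0,|y_e|-r_e)\big|\le2.\tag{9}$$

Put $b(u)=\max_v\big(y(v)-y(u)-|t(v)-t(u)|\big)$. Since $f$ changes heights by less than $1/2$,
$$|b(u)-\mathrm{dep}^+(f(u))|\le1.\tag{10}$$

**Signs of wide levels.** Say that a pair $e=(u,v)$ *covers* a level $z$ if
$$|x_e|\ge|t(u)-z|+|t(v)-z|+17.$$
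The covered levels are exactly those with $w(z)\ge17$.

**Lemma 3.** *On each connected component of $\{z:w(z)\ge17\}$ there is a sign $\sigma$ such that $\sigma x_ey_e>0$ for every pair $e$ covering a level of that component.*

*Proof.* Fix a level $z$ with $w(z)\ge17$, and write $\rho_a=|t(a)-z|$. Let $e^*=(u^*,v^*)$ consist of points attaining $U(z)$ and $L(z)$. Put
$$H=x_{e^*}=w(z)+\rho_{u^*}+\rho_{v^*}\ge17.$$

Let $e=(u,v)$ cover $z$, with $h=x_e\ge17$. Consider the point $o=(z,\,x(u)-\rho_u)$. Its offset lies in $[L(z),U(z)]$. The points $u,v$ are within $2h$ of $o$ and of each other. The points $u^*,v^*$ are within $2H$ of $o$ and of each other. Thus $D(e,e^*)\le2(h+H)$.

Since $(h-8)(H-8)\ge81>66$, we have
$$x_ex_{e^*}=hH>8(h+H)+2\ge4D(e,e^*)+2.$$
By (8), $y_ey_{e^*}>0$. So all pairs covering $z$ have the same nonzero sign of $x_ey_e$.

Each pair covers a closed interval of levels, possibly empty, and there are finitely many pairs. The sign is therefore constant on each component of their union. ∎

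By the choice of cuts, all thick points of a slab $A_j$ have their heights in one such component. Let $\sigma_j$ be its sign. If there is no thick point, choose the sign arbitrarily.

**Lemma 4.** *For $u\in A_j$, the point $f(u)$ satisfies (M1) and (M2) with $\sigma=\sigma_j$.*

*Proof.* Condition (M1) is immediate. Put $a=\mathrm{dep}^{\sigma_j}(u)$.

Suppose first that $u$ is not thick. Both its depths are less than $21$. By (9) and (10), $\mathrm{dep}^+(f(u))<24$. Depths are nonnegative, so (M2) holds.

Now suppose that $u$ is thick.

- If $a\ge17$, let $v$ attain the maximum defining $a$. The pair $(v,u)$ covers $t(u)$, so Lemma 3 gives $y(v)>y(u)$. By (9), $b(u)\ge a-2$.
- If $b(u)\ge19$, let $v$ attain the maximum defining $b(u)$. By (9), the pair $(v,u)$ covers $t(u)$. Lemma 3 gives $\sigma_j(x(v)-x(u))>0$, and (9) gives $a\ge b(u)-2$.

Together these show that $|a-b(u)|\le19$. Now (10) gives (M2). ∎

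**Part (i): existence.** We modify $f$ near each cut so that it maps slabs to blocks.

Since $w$ is 2-Lipschitz, every cut is more than $2$ away from the height of every thick point. There is a thick point between any two cuts. Hence the sets
$$Z_z=\{u\in A:|t(u)-z|\le1\},\qquad z\text{ a cut},$$
are disjoint, and no point of $Z_z$ has height within $1$ of another cut.

Fix a cut $z$, and let $\nu$ be the number of points of $A$ with height at most $z$. Every point of $B$ with height below $z-1/2$ is the image of one of these points. So there are at most $\nu$ of them, and they are among the first $\nu$ points of $B$. Consequently, if $t(u)<z-1$, then $f(u)$ is among the first $\nu$ points of $B$. In the same way, if $t(u)>z+1$, then $f(u)$ is among the last $n-\nu$.

By counting, we can permute the values of $f$ on $Z_z$ so that the $\nu$ points of height at most $z$ map onto the first $\nu$ points of $B$. This does not affect any other cut. Do it at every cut, and call the resulting bijection $f^*$. It maps each $A_j$ onto $B_j$.

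Outside the sets $Z_z$ we have $f^*=f$, and Lemma 4 applies. For $u\in Z_z$, we have $f^*(u)=f(u')$ for some $u'\in Z_z$. The heights of $u$ and $f(u')$ differ by at most $5/2$, which gives (M1).

The width at both $t(u)$ and $t(u')$ is less than $19$. So both depths of $u$ are less than $19$, and (9) and (10) give $\mathrm{dep}^+(f(u'))<22$. Thus (M2) holds for either sign. The restriction of $f^*$ to $A_j$ is therefore $\sigma_j$-good.

**Part (ii): every good map is close to $f$.** Let $g$ be $\sigma_j$-good and let $u\in A_j$. By Lemma 4, both $g(u)$ and $f(u)$ satisfy (M1) and (M2) relative to $u$. Their heights differ by at most $6$, and their values of $\mathrm{dep}^+$ differ by at most $48$.

The offset of a point of $B$ equals the envelope $U$ of $B$ at its height, minus its depth $\mathrm{dep}^+$. This envelope is 1-Lipschitz, so the two offsets differ by at most $54$. Hence $\|g(u)-f(u)\|\le60$. ∎

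## D Proof of Proposition 1

We use two results of [7] on fitting a distance matrix by points on the line under additive distortion. The problem has a polynomial-time 2-approximation, and it is NP-hard to approximate within any fixed factor below $7/5$.

Put $\gamma=1/20$. Let $d$ be an instance on the line, with entries at most $M$ and optimum $\varepsilon_1>0$. By trying a constant number of values derived from the 2-approximation, we may assume that we know $\varepsilon\in[\varepsilon_1,(1+\gamma)\varepsilon_1]$.

Set $R=(M+\varepsilon)^2/(\gamma\varepsilon)$. Add two elements $a,b$ with
$$d(a,u)=d(b,u)=R\quad(u\in V),\qquad d(a,b)=2R+(3-\gamma)\varepsilon.$$

Place an optimal solution for the line on the second axis, inside $[0,M+\varepsilon]$. Place $a$ and $b$ at $\pm(R+\varepsilon-\gamma\varepsilon/2)$ on the first axis. The distances from $a$ and $b$ to the old points lie in $[R,R+\varepsilon]$, and the error on the pair $(a,b)$ is $\varepsilon$. So the planar optimum is at most $\varepsilon$.

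Conversely, take a planar map with distortion at most $(1+\gamma)\varepsilon$. The images of $a$ and $b$ are at least $2R+(2-2\gamma)\varepsilon$ apart. Each old point is within $R+(1+\gamma)\varepsilon$ of both. In the frame of these two images, the heights of the old points therefore lie in an interval of length at most $4\gamma\varepsilon$.

Projecting onto the offset axis gives a solution on the line with distortion at most
$$(1+5\gamma)\varepsilon\le(1+5\gamma)(1+\gamma)\varepsilon_1=\tfrac{21}{16}\varepsilon_1.$$
Since $21/16<7/5$, the proposition follows. ∎
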